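\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[A Jordan decomposition for queer Lie superalgebras]{A Jordan decomposition for queer Lie superalgebras in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defined}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}

\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\chis}{\chi_{\mathrm{s}}}
\newcommand{\Saff}{\mathbb{S}^{\mathrm{aff}}}
\newcommand{\Shat}{\widehat{\mathbb{S}}}
\newcommand{\Tate}{\widehat{\mathrm{H}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
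\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}

\begin{abstract}
We prove the Morita super-equivalence conjecture of Wang and Zhao for the queer Lie superalgebra $\q(n)$ in characteristic $p>2$, and deduce the super Kac--Weisfeiler conjecture for $\q(n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\chi$ be a $p$-character of a reductive Lie algebra, with semisimple part $\chis$. By work of Kac and Weisfeiler \cite{KW} and of Friedlander and Parshall \cite{FP}, under mild assumptions on $p$ the reduced enveloping algebra at $\chi$ is a matrix algebra over that of the centralizer of $\chis$. This reduces the representation theory to nilpotent $p$-characters, and it is the first step in Premet's proof of the Kac--Weisfeiler conjecture on dimensions of modules \cite{Pr}. Wang and Zhao extended both results to basic classical Lie superalgebras \cite{WZ1}.

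The queer Lie superalgebra $\g=\q(n)$ behaves differently. Here the centralizer has the form
\[
\g_{\chis}\cong \q(n_0)\oplus\gl(l_1|m_1)\oplus\cdots\oplus\gl(l_r|m_r).
\]
Unless $\chis=0$ this is not a Levi subalgebra, so parabolic induction from it is not available. Wang and Zhao \cite{WZ2} conjectured that $U_\chi(\g)$ and $U_\chi(\g_{\chis})$ are nevertheless Morita super-equivalent: the module categories agree, up to a Clifford generator when $\g_{\chis}$ has odd codimension, and dimensions are multiplied by a prescribed factor. They verified this for $n=2$. They also proved the super Kac--Weisfeiler conjecture for $\q(n)$ when $\chi$ is nilpotent. To our knowledge both conjectures have remained open in general.

Our starting point is the idea of Hill and Sussan \cite{HS} that a Heisenberg category acquires a twisted form when its symmetric groups are enlarged to Hecke--Clifford algebras. The upward strands of such a category act on $\q(n)$-modules, through the functor $P$ of tensoring with the natural module \cite{HKS,BCK}. We run this idea backwards. If $\chis$ has only the eigenvalues $\pm a\neq0$, the Clifford generator exchanges two halves of $P$, and a corrected crossing makes an ordinary symmetric group act on the powers of one half. From this action we reconstruct the reduced enveloping algebra of $\gl(l|m)$. The outcome is the following.

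\begin{thm}
Let $\g=\q(n)$ over an algebraically closed field $\kk$ of characteristic $p>2$, let $\chi$ be any $p$-character, and let $b_0|b_1$ be the codimension of $\g_{\chis}$ in $\g$. Then there is an isomorphism of superalgebras
\[
U_\chi(\g)\cong \Mat_{p^{b_0/2}}(\kk)\otimes Cl_{b_1}\otimes U_\chi(\g_{\chis}),
\]
where $Cl_b$ is the Clifford superalgebra on $b$ generators.
\end{thm}

This proves the Morita super-equivalence conjecture. Together with the nilpotent case from \cite{WZ1,WZ2}, it shows that the dimension of every $U_\chi(\g)$-module is divisible by $p^{d_0/2}2^{\lceil d_1/2\rceil}$, where $d_0|d_1$ is the codimension of $\g_\chi$. That is the super Kac--Weisfeiler conjecture for $\q(n)$.

The closest earlier results concern category $\mathcal{O}$ in characteristic zero. Frisk and Mazorchuk \cite{FM} compared regular strongly typical blocks for $\q(n)$ with blocks for $\gl(n)$. Brundan and Davidson \cite{BD} identified all blocks of type $A$ with blocks for $\gl(l|m)$. They too untwist the Hecke--Clifford action, using the isomorphisms of \cite{KKT}; see \cite{BS} for a general theory. Our Proposition~\ref{untwist} is an explicit form of an isomorphism that follows from \cite{KKT,BK}. The argument of \cite{BD} ends with a uniqueness theorem for highest weight categories, and $U_\chi(\g)$-modules do not form such a category in general. We use instead two ideas from the theory of tensor categories: the Frobenius functor \cite{O,Co}, and Deligne's construction of an algebra over which an object becomes trivial \cite{De}. The main new step is Theorem~\ref{frobenius}, which shows that untwisting preserves the Frobenius functor together with its crossing.

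One may ask whether the same method applies to the quantum queer superalgebra at a root of unity. We do not consider this here.

\subsection*{Outline of the paper}
Section~\ref{algebra} defines $U_\chi(\g)$ and reduces the theorem to a single pair of eigenvalues $\pm a$. Section~\ref{prelim} collects facts on Hecke--Clifford algebras, permutation modules and free modules. The untwisted functor $F$ is constructed in Section~\ref{functorF}, where its Frobenius relations are stated. They are proved in Section~\ref{prooffrob}. In Section~\ref{rep} we use them to build a module with commuting actions of $\q(n)$ and $\gl(l|m)$. A dimension count for this module gives the theorem in Section~\ref{mainresult}.

\section{The superalgebra $U_\chi(\g)$}
\label{algebra}
Throughout, $\kk$ is algebraically closed of characteristic $p>2$. Modules over superalgebras are supermodules, $\Pi$ is the parity shift, and tensor products obey the sign rule. Isomorphisms are even, while $\End_A(M)$ consists of the maps of both parities that supercommute with $A$. Modules over reduced enveloping algebras are finite dimensional. The superalgebra $Cl_b$ has odd anticommuting generators $c_1,\dots,c_b$ with $c_j^2=1$, so that $Cl_b\otimes Cl_{b'}\cong Cl_{b+b'}$ and $Cl_2\cong\End_\kk(\kk^{1|1})$.

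Let $V$ have even basis vectors $v_1,\dots,v_n$ and odd basis vectors $v_{\bar1},\dots,v_{\bar n}$. The Lie superalgebra $\g=\q(n)\subset\gl(V)$ has the basis
\[
e_{ij}=E_{ij}+E_{\bar\imath\bar\jmath},\qquad f_{ij}=E_{i\bar\jmath}+E_{\bar\imath j}.
\]
Its even part is $\gl(n)$, with the usual $p$-th power map. A $p$-character $\chi\in\g_{\bar0}^*$ is extended by zero to $\g_{\bar1}$ and is recorded by the matrix $X$ with $\chi(e_{ji})=X_{ij}$. The semisimple part of $X$ defines $\chis$. For a restricted subalgebra $\mf{a}$ put
\[
U_\chi(\mf a)=U(\mf a)/\bigl(u^p-u^{[p]}-\chi(u)^p : u\in\mf a_{\bar0}\bigr).
\]
It has a PBW basis and dimension $p^{\dim\mf a_{\bar0}}2^{\dim\mf a_{\bar1}}$. We write $R=U_\chi(\g)$.

The centralizer $\g_\chi=\{u:\chi([u,\g])=0\}$ has as even part the matrices commuting with $X$, and as odd part the matrices anticommuting with $X$. This gives the form of $\g_{\chis}$ stated in the introduction: $n_0$ is the multiplicity of the eigenvalue $0$ of $X$, and $l_i,m_i$ are the multiplicities of a pair of nonzero eigenvalues $a_i,-a_i$.

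After conjugating by $GL(n)$, we assume that $X$ is upper triangular and is block diagonal with one block for each eigenvalue. Let $\mf b=\mf h\oplus\mf n$ be the upper triangular subalgebra of $\g$, so that $\chi(\mf n)=0$. A $U_\chi(\mf h)$-module $W$ has \emph{weight} $\lambda$ if each $e_{ii}$ acts by a scalar $\lambda_i$. In that case $\lambda_i^p-\lambda_i=X_{ii}^p$, and we put
\[
Z(W)=R\otimes_{U_\chi(\mf b)}W .
\]
Inducing a composition series of $U_\chi(\mf b)$ gives a filtration of $R$ by modules of this kind. Every simple $R$-module is a quotient of one of them.

The first reduction is by ordinary parabolic induction, as in \cite{FP}. The rank two computation in its proof is due to Wang and Zhao \cite{WZ2}.

\begin{prop}
\label{levi}
Let $X=\mathrm{diag}(X_1,X_2)$ with blocks of sizes $n_1,n_2$. Suppose that $a\neq\pm a'$ whenever $a$ is an eigenvalue of $X_1$ and $a'$ is an eigenvalue of $X_2$. Then
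\[
U_\chi(\g)\cong\Mat_{p^{n_1n_2}}(\kk)\otimes Cl_{2n_1n_2}\otimes U_\chi(\q(n_1)\oplus\q(n_2)).
\]
\end{prop}

\begin{proof}
Write $\g=\mf u^-\oplus\mf l\oplus\mf u$, where $\mf l=\q(n_1)\oplus\q(n_2)$ and $\mf u\subset\mf n$. The algebra $U_\chi(\mf u)$ is a local Frobenius algebra. We first show that $Z(W)$ is free over it.

Suppose $n_1=n_2=1$, and let $w\in W$. Put $e=e_{12}$, $f=e_{21}$, $D=f_{11}-f_{22}$ and $h=\lambda_1-\lambda_2$. We have $[f_{12},f]=[e,f_{21}]=D$, $[D,f]=-2f_{21}$, $[D,f_{21}]=0$ and $[f_{12},f_{21}]=D^2=e_{11}+e_{22}$. Hence
\[
f_{12}f^kf_{21}w=(\lambda_1+\lambda_2)f^kw-kf^{k-1}f_{21}Dw .
\]
The $\mf{sl}_2$ relations give
\[
e^kf^kw=k!\,h(h-1)\cdots(h-k+1)w,\qquad e^kf^{k-1}f_{21}Dw=k!\,(h-1)\cdots(h-k+1)D^2w .
\]
Taking $k=p-1$ we find
\[
e^{p-1}f_{12}\,f^{p-1}f_{21}\,w=(p-1)!\,(\lambda_1+\lambda_2)(h-1)\cdots(h-p+1)\,w .
\]
The scalar is nonzero, since the hypothesis gives $\lambda_1\pm\lambda_2\notin\Fp$. The space $W'=f^{p-1}f_{21}W$ is $\mf h$-stable and is killed by $f$ and $f_{21}$. So the module induced from $W'$ along the opposite Borel subalgebra maps to $Z(W)$. This map is injective on the $U_\chi(\mf u)$-socle $e^{p-1}f_{12}W'$, and is therefore an isomorphism.

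In general, each ordering of $\{1,\dots,n\}$ that shuffles the two blocks defines a Borel subalgebra on whose nilradical $\chi$ vanishes. Apply the rank two case in a minimal parabolic subalgebra, and move the second block in front of the first by one transposition at a time. This shows that $Z(W)$ is induced from a Borel subalgebra whose opposite nilradical contains $\mf u$. So it is free over $U_\chi(\mf u)$.

Let $\Ind$ be induction from $\mf l\oplus\mf u$, with $\mf u$ acting by zero, and let $z$ span the socle of $U_\chi(\mf u)$. If $L$ is the analogue of $Z(W)$ for $\mf l$, then $\Ind L=Z(W)$ is free of rank $\dim L$, and so $z\Ind L=L$. This equality passes to quotients of $L$. For every simple $L$ it follows, by counting dimensions, that $\Ind L$ is free over $U_\chi(\mf u)$ and $(\Ind L)^{\mf u}=L$. Thus $\Ind L$ is simple. Every simple $R$-module has nonzero $\mf u$-invariants, so it is of this form. Hence all $R$-modules are free over $U_\chi(\mf u)$, and the adjoint functors $\Ind$ and $M\mapsto M^{\mf u}$ are exact. Their unit and counit are isomorphisms on simple modules, so they are inverse equivalences.

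The projective module $Q=\Ind U_\chi(\mf l)$ represents $M\mapsto M^{\mf u}$, and $M\cong U_\chi(\mf u^-)\otimes M^{\mf u}$ as a superspace. Comparing homomorphisms to simple modules gives $R\cong U_\chi(\mf u^-)^*\otimes Q$, where the first factor is a multiplicity space. Now take endomorphism algebras.
\end{proof}

\section{Preliminaries}
\label{prelim}
\subsection{The affine Hecke--Clifford algebra $\Saff_d$}
Let $\mathbb{S}_d=Cl_d\rtimes S_d$, with simple transpositions $s_j$. The superalgebra $\Saff_d$ is obtained by adjoining commuting even elements $x_1,\dots,x_d$ with
\[
s_jx_j=x_{j+1}s_j-1-c_jc_{j+1},\qquad c_jx_j=-x_jc_j .
\]
In addition $x_i$ commutes with $c_j$ for $i\neq j$, and with $s_j$ for $i\neq j,j+1$. We use the following facts from \cite{N} and \cite[Chapter 14]{Kl}. As a vector space $\Saff_d=\kk[x_1,\dots,x_d]\otimes\mathbb{S}_d$, and its center $Z_d$ consists of the symmetric polynomials in the $x_j^2$. After the elements $x_i^2-x_j^2$ are inverted, the intertwiners
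\[
\Phi_j=s_j+(x_j-x_{j+1})^{-1}-(x_j+x_{j+1})^{-1}c_jc_{j+1}
\]
satisfy the braid relations, as well as
\begin{equation}
\label{intertwiner}
\Phi_jx_i=x_{s_j(i)}\Phi_j,\qquad \Phi_jc_i=c_{s_j(i)}\Phi_j,\qquad
\Phi_j^2=1-\frac{2(x_j^2+x_{j+1}^2)}{(x_j^2-x_{j+1}^2)^2}.
\end{equation}
The defining relations give $s_jx_{j+1}=x_js_j+1-c_jc_{j+1}$, and hence $s_j$ commutes with $x_jx_{j+1}$. So $\bx=x_1\cdots x_p$ commutes with $S_p$.

The degenerate affine Hecke algebra is $H_d=\kk[y_1,\dots,y_d]\otimes\kk T_d$. Here $T_d$ is a second copy of the symmetric group, with simple transpositions $t_j$. We have $t_jy_j=y_{j+1}t_j-1$, and $t_j$ commutes with $y_i$ for $i\neq j,j+1$. After the $y_i-y_j$ are inverted, $H_d$ is generated over the localized polynomial ring by $\varphi_j=t_j+(y_j-y_{j+1})^{-1}$. The defining relations then become the braid relations and
\begin{equation}
\label{intertwinerH}
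\varphi_jy_i=y_{s_j(i)}\varphi_j,\qquad \varphi_j^2=1-(y_j-y_{j+1})^{-2}.
\end{equation}
The element $\by=y_1\cdots y_p$ is central in $H_p$.

\begin{lemma}
\label{tor}
Let $H$ be either $H_p$ or the even part of $\Saff_p$. If an $H$-module $K$ is projective over the symmetric group, then $\Tor^H_i(L,K)=0$ for all $i>p$ and all right modules $L$.
\end{lemma}

\begin{proof}
Filter $H$ by polynomial degree. Then $\gr H$ is the smash product of the symmetric algebra of a $p$-dimensional space $U$ with the degree zero part $D$. The algebra $D$ is a twisted group algebra of a group containing the symmetric group with index a power of $2$. So $K$ is projective over $D$.

Filter the bar complex $L\otimes H^{\otimes\bullet}\otimes K$ by total degree. The associated graded complex computes $\Tor^{\gr H}(L,K)$, where $U$ acts by zero on $L$ and $K$. This vanishes above degree $p$, because the Koszul complex $\gr H\otimes_D(\Lambda^\bullet U\otimes K)$ is a projective resolution of $K$.
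\end{proof}

\subsection{Tate cohomology and permutation modules}
For a finite group $G$ and a $\kk G$-module $Y$, a \emph{norm} is a vector $\sum_{g\in G}g\omega$. The group $\Tate^0(G,Y)$ is $Y^G$ modulo norms. All Tate cohomology of a projective module vanishes, and a module of finite projective dimension is projective. If $C\subset S_p$ is generated by a $p$-cycle, then a $\kk S_p$-module is projective exactly when its Tate cohomology over $C$ vanishes. None of this requires finite dimension.

By a \emph{signed permutation module} for $S_d$ we mean a finite sum of modules induced from one-dimensional characters of Young subgroups. The $d$-th tensor power of a superspace is an example. For $d\geq p$, the restriction of such a module to $S_p$ is a sum of trivial modules, sign modules and projective modules.

\begin{lemma}
\label{split}
Let $Y$ be a $\kk S_d$-module with a finite filtration by signed permutation modules. If $d\geq p$, assume that
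\[
\dim\Tate^0(S_p,\psi\otimes Y)\geq\dim\Tate^0(S_p,\psi\otimes\gr Y)
\]
for the trivial and the sign character $\psi$. Then $Y\cong\gr Y$.
\end{lemma}

\begin{proof}
For $d<p$ the group algebra is semisimple, so let $d\geq p$. Over $S_p$ the projective subquotients of $Y$ split off. What remains is an iterated extension of the trivial and sign summands of $\gr Y$. By hypothesis it is spanned by invariant and anti-invariant vectors. Thus $Y\cong\gr Y$ over $S_p$. Comparing the dimensions of $\Hom_{S_p}(\gr Y,-)$ on the two modules shows that every step of the filtration splits over $S_p$.

It remains to see that an extension of signed permutation modules splits if it splits over $S_p$. By the Mackey formula and Shapiro's lemma, its class lies in a sum of groups $\mathrm{H}^1(G,\psi)$, where $G$ is conjugate to a Young subgroup and $\psi$ is one dimensional. Each component vanishes on every subgroup of $G$ generated by a $p$-cycle. The $p$-cycles in $G$ generate a normal subgroup $G^0$ of index prime to $p$, on which $\psi$ is trivial. So $\mathrm{H}^1(G,\psi)$ embeds in $\Hom(G^0,\kk)$, and the class is zero.
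\end{proof}

\subsection{A criterion for freeness}
The next lemma uses the fact that high tensor powers of a faithful module are mostly projective; compare \cite{BeS}. Write $\widetilde N=N\oplus\Pi N$.

\begin{lemma}
\label{free}
Let $\mf a$ be a restricted subalgebra of $\gl(E)$, let $U=U_\psi(\mf a)$ for a $p$-character $\psi$, and let $N\neq0$ be a $U$-module with $E\otimes\widetilde N\cong\widetilde N^{\oplus\dim E}$. Then
\[
\widetilde N^{\oplus\dim U}\cong\widetilde U^{\oplus\dim N}.
\]
In particular $N$ is faithful and $\dim\End_U(N)=(\dim N)^2/\dim U$.
\end{lemma}

\begin{proof}
Put $U_0=U_0(\mf a)$. The matrix coefficients of $E$ span the cotangent space $\mf a^*$ of the local algebra $U_0^*$, so they generate it. Also $U_0^*\cong U_0$ as a module, up to parity. Hence some finite sum $W$ of tensor powers of $E$ and their parity shifts has the form $W=U_0\oplus W'$.

By the PBW theorem, $U_0\otimes M$ is free over $U$ for every $U$-module $M$. Therefore
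\[
\widetilde N^{\oplus(\dim W)^k}\cong W^{\otimes k}\otimes\widetilde N
\]
is the direct sum of $(W')^{\otimes k}\otimes\widetilde N$ and copies of $\widetilde U$. Divide the multiplicity of each indecomposable summand by $(\dim W)^k$ and let $k\to\infty$. Its multiplicity in $\widetilde N$ is then seen to be $\dim N/\dim U$ times its multiplicity in $\widetilde U$.
\end{proof}

\section{The functor $F$}
\label{functorF}
\subsection{The functor $P$}
Let $P=V\otimes-$. It preserves the category of $R$-modules. Define an odd and an even natural endomorphism of $P$ by
\begin{align*}
c&=\sqrt{-1}\,\sum_i(E_{\bar\imath i}-E_{i\bar\imath})\otimes1,\\
x&=\sum_{i,j}\bigl(e'_{ij}\otimes e_{ji}-f'_{ij}\otimes f_{ji}\bigr),\qquad
e'_{ij}=E_{ij}-E_{\bar\imath\bar\jmath},\quad f'_{ij}=E_{i\bar\jmath}-E_{\bar\imath j}.
\end{align*}
Number the factors of $P^dM=V^{\otimes d}\otimes M$ from right to left. Let $c_j$ and $x_j$ be $c$ and $x$ applied to the $j$-th copy of $P$, and let $s_j$ be the flip of factors $j$ and $j+1$. In the language of \cite{HS}, the flip is the crossing of upward strands and $c$ is the hollow dot, up to a scalar.

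These operators define an action of $\Saff_d$ on $P^dM$ which supercommutes with $\g$ \cite{HKS,BCK}. The verification does not depend on the characteristic. Indeed, $x$ is obtained from the flip in $\gl(V)\otimes\gl(V)$ by applying the $\g$-linear map $u\mapsto u+(-1)^{|u|}cuc$ to the second factor. So $x$ commutes with $\g$ and anticommutes with $c$, and $x_2=s_1x_1s_1+(1+c_1c_2)s_1$. The other relations involving the $x_j$ follow from naturality.

\begin{lemma}
\label{filtration}
Let $W$ have weight $\lambda$. The $\Saff_d$-module $P^dZ(W)$ has a filtration with one factor for each $\mu\in\mathbb{N}^n$ of sum $d$. This factor is induced from a module $Y_\mu$ over $\Saff_{\mu_1}\otimes\cdots\otimes\Saff_{\mu_n}$, of dimension $2^d\dim Z(W)$. If $j$ is the $k$-th position of the $i$-th block, then $x_j^2$ acts on $Y_\mu$ by $(\lambda_i+k-1)(\lambda_i+k)$.
\end{lemma}

\begin{proof}
By the tensor identity, $P^dZ(W)$ is induced from the $\mf b$-module $V^{\otimes d}\otimes W$. Filter $V^{\otimes d}$ by its integral weights $\mu$, in an order refining dominance. The induced filtration is stable under $\mathbb{S}_d$. To see that it is stable under $x_1$, apply $x_1$ to $V^{\otimes d}\otimes W$. The terms with $j<i$ vanish, and those with $j=i$ preserve the weight. In a term with $j>i$, write the action of $e_{ji}$ or $f_{ji}$ on $Z(W)$ as its action on the whole tensor product minus its action on $V^{\otimes d}$. The first part lands in an earlier step of the filtration, and the second part preserves the weight.

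Let $d=1$ and $V_j=\langle v_j,v_{\bar\jmath}\rangle$. The factors are $Z(V_j\otimes W)$. The second parts just described cancel, because $e_{ji}e'_{ij}+f_{ji}f'_{ij}=0$. So $x$ acts on this factor through the operator $e'_{jj}\otimes e_{jj}-f'_{jj}\otimes f_{jj}$ on $V_j\otimes W$. Its square is $\lambda_j(\lambda_j+1)$.

Iterating the case $d=1$ gives a second filtration of $P^dZ(W)$, stable under all $x_j$ and $c_j$. Its factors are $Z(V_{i_d}\otimes\cdots\otimes V_{i_1}\otimes W)$, in the lexicographic order of the words $(i_1,\dots,i_d)$. In the factor of weight $\mu$ of the first filtration, the least word $(1^{\mu_1},\dots,n^{\mu_n})$ therefore gives a subspace $Y_\mu$ stable under the $x_j$ and $c_j$. It has the stated eigenvalues and dimension, and it is stable under the Young subgroup $S_\mu$. The whole factor is $\bigoplus_{w\in S_d/S_\mu}wY_\mu$, so it is induced from $Y_\mu$.
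\end{proof}

For any $\g$-module $M$, the space $\Tate^0(S_p,P^pM)$ consists of the classes $\sum_{j=1}^nv_j^{\otimes p}\otimes\omega_j$ with $\omega_j\in M$. An element of $\g$ sends $v_j^{\otimes p}$ to a norm. We may thus identify this $\g$-module with $\kk^n\otimes M$, where $\g$ acts on $M$ only.

\begin{lemma}
\label{pcenter}
For any $\g$-module $M$, the action of $\bx$ on $\Tate^0(S_p,P^pM)$ is
\[
v_j^{\otimes p}\otimes\omega\longmapsto\sum_{i=1}^nv_i^{\otimes p}\otimes(e_{ji}^p-\delta_{ij}e_{ii})\omega .
\]
\end{lemma}

\begin{proof}
The coefficient of $v_i^{\otimes p}$ vanishes on norms, so it suffices to compute it. Let $a_k(\omega)$ be the coefficient of $v_i^{\otimes k}$ in $x_k\cdots x_1(v_j^{\otimes k}\otimes\omega)$. The coefficient of $v_i$ in $x(v_j\otimes\omega')$ is $e_{ji}\omega'$, and $e_{ji}$ commutes with $x_{k-1}\cdots x_1$. Hence
$a_k(\omega)=a_{k-1}\bigl((e_{ji}+(k-1)\delta_{ij})\omega\bigr)$, and the formula follows.
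\end{proof}

\subsection{The untwisted crossing}
From here until the end of the proof of Theorem~\ref{pair} we assume that
\begin{equation}
\label{assume}
X=\mathrm{diag}(X_+,X_-),\qquad X_\pm\text{ has the single eigenvalue }\pm a\neq0 .
\end{equation}
Let $l$ and $m$ be the sizes of $X_+$ and $X_-$; one of them may be zero. Put $\nu=a^p$, choose $\alpha$ with $\alpha^p-\alpha=\nu$, and let $I=\alpha+\Fp$. Since $2\alpha\notin\Fp$, the elements $\beta(\beta+1)$ with $\beta\in I$ are nonzero and distinct, and $2\beta+1\neq0$.

Let $\mathcal{O}_d$ be the completion of $\kk[y_1,\dots,y_d]$ at the finite set $I^d$. Choose $\varrho\in\mathcal{O}_1$ with
\begin{equation}
\label{rho}
\varrho(y)^2=y(y+1),\qquad \prod_{j\in\Fp}\varrho(y+j)=y^p-y .
\end{equation}
Any square root of $y(y+1)$ satisfies the second condition up to one global sign, and this sign can be corrected by changing $\varrho$ at one point of $I$. Define a symmetric unit in $\mathcal{O}_2$ by
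\[
g(y_1,y_2)=\frac{2\varrho\bigl((y_1+y_2)/2\bigr)}{y_1+y_2+1}.
\]
It follows from \eqref{rho} that
\begin{equation}
\label{g}
g(y_1,y_2)^2=1-(y_1+y_2+1)^{-2},\qquad g(y,y)\varrho'(y)=1,\qquad \prod_{j\in\Fp}g(y_1+j,y_2)=1 .
\end{equation}

Let $\widehat Z_d$ be the completion of $Z_d$ at the points where each $x_j^2$ has the form $\beta(\beta+1)$ with $\beta\in I$. Put $\Shat_d=\Saff_d\otimes_{Z_d}\widehat Z_d$. Its polynomial subalgebra is completed at the points whose coordinates have the form $\pm\varrho(\beta)$. Let $\eps_j$ be the idempotent selecting the points where $x_j$ has the sign $+$, and let $\eps=\eps_1\cdots\eps_d$. Then $c_j\eps_j=(1-\eps_j)c_j$. The substitution $x_j=\varrho(y_j)$ identifies $\eps$ times the completed polynomial ring with $\mathcal{O}_d$. Let $\widehat H_d=\mathcal{O}_d\otimes\kk T_d$ be the corresponding central completion of $H_d$.

\begin{prop}
\label{untwist}
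There is an isomorphism $\widehat H_d\cong\eps\Shat_d\eps$ which is the identity on $\mathcal{O}_d$ and is given by
\begin{equation}
\label{t}
t_j=g(y_j,y_{j+1})^{-1}\Phi_j\eps-(y_j-y_{j+1})^{-1}\eps .
\end{equation}
\end{prop}

\begin{proof}
The intertwiner $\Phi_j$ commutes with $\eps$, and $\Phi_j\eps=\eps s_j\eps+(x_j-x_{j+1})^{-1}\eps$. By the second identity in \eqref{g}, the poles in \eqref{t} along $y_j=y_{j+1}$ cancel. So the right hand side lies in $g(y_j,y_{j+1})^{-1}\eps s_j\eps+\mathcal{O}_d$.

Substituting $x_j^2=y_j(y_j+1)$ in \eqref{intertwiner} gives
\[
\Phi_j^2\eps=\bigl(1-(y_j-y_{j+1})^{-2}\bigr)\bigl(1-(y_j+y_{j+1}+1)^{-2}\bigr)\eps .
\]
Hence the elements $g(y_j,y_{j+1})^{-1}\Phi_j\eps$ satisfy \eqref{intertwinerH}. They also satisfy the braid relations, since the two sides of such a relation acquire the same product of factors $g^{-1}$. So we have a homomorphism. Filter both algebras by the length of permutations. Each associated graded algebra is free over $\mathcal{O}_d$ with a basis indexed by permutations, and our map multiplies these basis vectors by units.
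\end{proof}

\subsection{The functor $F$ and its Frobenius relations}
If $W$ has weight $\lambda$, then $\lambda_i\in I$ for $i\leq l$ and $-1-\lambda_i\in I$ for $i>l$. By Lemma~\ref{filtration}, the eigenvalues of $x^2$ on $PM$ have the form $\beta(\beta+1)$, $\beta\in I$, for every $R$-module $M$. So $\Shat_d$ acts on $P^dM$.

\begin{defined}
The endofunctor $F$ of the category of $R$-modules is $FM=\eps_1PM$.
\end{defined}

This functor is exact, $P\cong F\oplus\Pi F$, and $\dim FM=n\dim M$. By Proposition~\ref{untwist}, $\widehat H_d$ acts on $F^dM=\eps P^dM$. The action is generated by natural endomorphisms $y$ of $F$ and $t$ of $F^2$.

The construction is symmetric in $a$ and $-a$. For $-a$ we use $-1-\alpha$ and the square root $\varrho^-(y)=-\varrho(-1-y)$, which satisfies \eqref{rho}. This gives the complementary summand $F^-$ of $P$, with endomorphisms $y^-$ and $t^-$. We have $y^-c=c(-1-y)$. Since $\Phi_1$ anticommutes with $c_1c_2$, formula \eqref{t} gives $t^-c_1c_2=-c_1c_2t$. Write $\sigma$ for the flip of superspaces, which is $-1$ on $\kk^{0|1}\otimes\kk^{0|1}$. Then
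\begin{equation}
\label{symmetry}
(F^-,y^-,t^-)\cong(\kk^{0|1}\otimes F,\;-1-y,\;\sigma\otimes t).
\end{equation}

The following theorem is proved in Section~\ref{prooffrob}. It applies equally to $F^-$, with $m$ and $X_-$ in place of $l$ and $X_+$.

\begin{theorem}
\label{frobenius}
There are injective even $R$-linear maps
\[
\theta_M\colon\kk^l\otimes M\longrightarrow\Tate^0(T_p,F^pM),
\]
natural in $M$, with the following properties.
\begin{enumerate}
\item The map $\theta_M$ intertwines the matrix $(X_{ij}^p)_{i,j\leq l}$ with $\by$.
\item We have $t_1t_2\cdots t_p\circ F(\theta_M)=\theta_{FM}$ on $F(\kk^l\otimes M)=\kk^l\otimes FM$.
\end{enumerate}
\end{theorem}

In (2), the element $t_1\cdots t_p$ maps the Tate cohomology of $F^{p+1}M$ over $\langle t_1,\dots,t_{p-1}\rangle$ to its Tate cohomology over $\langle t_2,\dots,t_p\rangle$.

Let $V'=\kk^{l|m}$, with even basis vectors $u_1,\dots,u_l$ and odd basis vectors $u_{l+1},\dots,u_n$.

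\begin{prop}
\label{tensorpower}
As an ungraded $T_d$-module, $F^dR$ is a sum of $\dim R$ copies of $(V')^{\otimes d}$. The maps $\theta_M$, for both $F$ and $F^-$, are bijective when $M=F^jR$.
\end{prop}

\begin{proof}
Apply $\eps$ to the filtration of Lemma~\ref{filtration}. The conjugates of $\eps$ by Clifford monomials add up to $1$. So Proposition~\ref{untwist} shows that the factor indexed by $\mu$ becomes the $T_d$-module induced from the Young subgroup module $\eps Y_\mu$. The latter has dimension $\dim Z(W)$.

Let $j$ and $j+1$ lie in the $i$-th block. Each of $y_j,y_{j+1}$ has a single eigenvalue on $\eps Y_\mu$. The eigenvalue of $y_{j+1}-y_j$ is $1$ if $i\leq l$ and $-1$ if $i>l$. Since $\varphi_j$ exchanges the eigenvalues of $y_j$ and $y_{j+1}$, it acts by zero. The involution $t_j=(y_{j+1}-y_j)^{-1}$ is therefore $1$ if $i\leq l$ and $-1$ if $i>l$.

Since $R$ is filtered by modules $Z(W)$, we obtain a filtration of $F^dR$ by signed permutation modules. Its associated graded module is a sum of $\dim R$ copies of $(V')^{\otimes d}$. For $d\geq p$, the two Tate groups of this module in Lemma~\ref{split} have dimensions $l\dim M$ and $m\dim M$, where $M=F^{d-p}R$. By \eqref{symmetry}, the hypothesis of that lemma follows from the injectivity of $\theta_M$ for $F$ and $F^-$. The lemma gives the first claim, and the second follows by comparing dimensions.
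\end{proof}

\section{Proof of the Frobenius relations}
\label{prooffrob}
The Tate cohomology of $S_p$ on $P^pM$ is known from Lemma~\ref{pcenter}. We transfer it to $T_p$ by comparing the modules that represent the invariants of the two groups.

\subsection{The auxiliary algebra $B_d$}
Let $B_d$ be the even part of $\Shat_d$, regarded as an ordinary algebra. Its action on $P^dM$ commutes with $\g$, and $\eps B_d\eps=\widehat H_d$. The sum of the conjugates of $\eps$ by even Clifford monomials is an idempotent. It is central in $B_d$, as one sees by writing $s_j$ in terms of $\Phi_j$. Call a module \emph{positive} if this idempotent acts as the identity. The functor $K\mapsto\eps K$ is an equivalence from positive modules to $\widehat H_d$-modules, and it takes all projective $B_d$-modules to projective modules.

\begin{lemma}
\label{transfer}
Let $K$ be a finitely generated $B_p$-module.
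\begin{enumerate}
\item If $K$ is projective over $S_p$, then it has finite projective dimension, and $\eps K$ is projective over $T_p$.
\item If $K$ is positive and $\eps K$ is projective over $T_p$, then $K$ is projective over $S_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Central completion is flat and does not change the simple modules of the completed algebra. So Lemma~\ref{tor} holds for $B_p$ and $\widehat H_p$ when $L$ is simple. These algebras are finite over complete semilocal rings, so finitely generated modules have minimal projective resolutions. Hence $K$ has finite projective dimension in (1), and $\eps K$ has finite projective dimension in (2). In each case the same then holds for the other module. Since $B_p$ is free over $\kk S_p$ and $\widehat H_p$ is free over $\kk T_p$, the lemma follows.
\end{proof}

\subsection{The module $L$}
Let $\lambda=\alpha+\tau\in\kk[[\tau]]$. Let $W=\kk[[\tau]]\oplus\kk[[\tau]]f_{11}$ be the $\q(1)$-module on which $e_{11}=f_{11}^2$ acts by $\lambda$. Form $P^pW$ for $n=1$, and let $Y$ be its even part. We have $x_j^2=(\lambda+j-1)(\lambda+j)$ on $P^pW$, so $Y$ is a finitely generated $B_p$-module. Let $L$ be its positive summand.

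The module $\eps P^pW$ has rank two over $\kk[[\tau]]$ and has the odd automorphism $f_{11}$. So $\eps L$ is free of rank one, say with generator $\xi'$. On it $y_j=\lambda+j-1$, which forces $t_j=1$. In particular $L/\tau L$ is simple. By \eqref{rho},
\begin{equation}
\label{scalar}
\bx=\lambda^p-\lambda=\nu+\tau^p-\tau\ \text{ on }L,\qquad \by=\lambda^p-\lambda\ \text{ on }\eps L,
\end{equation}
while $\bx=-(\lambda^p-\lambda)$ on the complementary summand of $Y$.

Over $S_p$, the module $Y$ is the sum of a projective module and the two $\kk[[\tau]]$-lines spanned by $v_1^{\otimes p}\otimes1$ and $v_{\bar1}^{\otimes p}\otimes f_{11}$. By Lemma~\ref{pcenter}, $\bx$ acts on the Tate class of the first vector by $\lambda^p-\lambda$. It acts on the class of the second by $-(\lambda^p-\lambda)$, because it anticommutes with $c_1\cdots c_p$. Let $\xi$ be the component of $v_1^{\otimes p}\otimes1$ in $L$. We conclude that $\xi$ is $S_p$-invariant, and that each group $\Tate^i(C,L)$ is free of rank one over $\kk[[\tau]]$ on the class of $\xi$. In particular $\xi\notin\tau L$, so $\xi$ generates $L$.

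Right multiplication by $\bx$ is an endomorphism of $B_p\otimes_{\kk S_p}\kk$. Let $\Pol$ be the summand on which $\bx-\nu$ is topologically nilpotent, and let $\mathbf 1$ be the component of $1\otimes1$ in it. A homomorphism from $\Pol$ to a finite dimensional module is the same as an $S_p$-invariant vector in the generalized $\nu$-eigenspace of $\bx$.

\begin{lemma}
\label{kernel}
The kernel $K$ of the surjection $\pi\colon\Pol\to L$, $\mathbf1\mapsto\xi$, is projective over $S_p$.
\end{lemma}

\begin{proof}
Before completion, the induced module has a basis consisting of monomials in the $x_j$ times even Clifford monomials. Modulo terms of lower degree, $S_p$ permutes them up to sign. As $p$ is odd, the only ones fixed by $C$ are the powers of $\bx$. So in each degree the Tate cohomology over $C$ is $\kk[\bx]$.

Tate cohomology commutes with the flat base change $Z_p\to\widehat Z_p$, which turns $\kk[\bx]$ into a finite product of power series rings. Hence $\Tate^i(C,\Pol)$ is either zero or $\kk[[\bx-\nu]]$, generated by the class of $\mathbf1$. This class maps to the generator of $\Tate^i(C,L)$. By \eqref{scalar}, $\bx-\nu$ acts there as a uniformizer of $\kk[[\tau]]$. So $\pi$ is an isomorphism on all Tate groups of $C$, and those of $K$ vanish.
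\end{proof}

\begin{lemma}
\label{gamma}
There are elements $\gamma\in\eps B_p$ and $\gamma'\in B_p\eps$ with the following properties.
\begin{enumerate}
\item The vector $\gamma\mathbf1\in\eps\Pol$ is $T_p$-invariant, and $\gamma\xi=\xi'$.
\item The vector $\gamma'\otimes1\in B_p\eps\otimes_{\kk T_p}\kk$ is $S_p$-invariant, and $\gamma'\xi'=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{kernel} and~\ref{transfer}, $\eps K$ is projective over $T_p$. So the invariant vector $\xi'$ lifts to an invariant vector of $\eps\Pol$. This proves (1).

Let $\Pol'$ be the summand of $B_p\eps\otimes_{\kk T_p}\kk$ on which right multiplication by $\by-\nu$ is topologically nilpotent. The map $\eps\otimes1\mapsto\xi'$ restricts to a surjection $\Pol'\to L$, whose kernel $K'$ is positive. Apply the proof of Lemma~\ref{kernel} to $H_p\otimes_{\kk T_p}\kk$, the element $\by$, and the trivial $T_p$-module $\eps L$. It shows that $\eps K'$ is projective over $T_p$. By Lemma~\ref{transfer}, $K'$ is projective over $S_p$. So $\xi$ lifts to an invariant vector of $\Pol'$.
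\end{proof}

\subsection{The maps $\theta_M$}
By Lemma~\ref{pcenter}, $\bx$ acts on $\Tate^0(S_p,P^pM)=\kk^n\otimes M$ by the matrix $(X_{ij}^p)$. Its generalized $\nu$-eigenspace is $\kk^l\otimes M$. Represent a class in this space by an invariant vector $\omega$ in the generalized $\nu$-eigenspace of $\bx$ on $P^pM$, and put
\[
\theta_M[\omega]=[\gamma\omega].
\]
The vector $\gamma\omega$ is the image of $\gamma\mathbf1$ under a homomorphism $\Pol\to P^pM$, so it is $T_p$-invariant. If $\omega$ is a norm, this homomorphism factors through $B_p$. The $T_p$-invariant vectors of $\eps B_p$ are norms, so $\gamma\omega$ is then a norm. Thus $\theta_M$ is well defined. It is even, $R$-linear and natural, since the action of $B_p$ has these properties.

In the same way $\gamma'$ takes $T_p$-invariants to $S_p$-invariants and norms to norms. The vector $\gamma'\gamma\mathbf1-\mathbf1$ is $S_p$-invariant and lies in $K$, so it is a norm. Hence $[\gamma'\gamma\omega]=[\omega]$, and $\theta_M$ is injective.

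The vector $\by\gamma\mathbf1-\gamma\bx\mathbf1$ is $T_p$-invariant, and it lies in $\eps K$ by \eqref{scalar}. So it is a norm. This proves Theorem~\ref{frobenius}(1).

\subsection{The crossing relation}
Embed $B_p$ in $B_{p+1}$ on the positions $1,\dots,p$, and write $b\mapsto b^\uparrow$ for the embedding on the positions $2,\dots,p+1$. Put $w=s_1\cdots s_p$ and $T_p^\uparrow=\langle t_2,\dots,t_p\rangle$. Consider
\[
\delta=t_1\cdots t_p\,\eps\gamma\otimes\mathbf1-\gamma^\uparrow\eps_1w\otimes\mathbf1\ \in\ \eps B_{p+1}\otimes_{B_p}\Pol .
\]
The first term is $T_p^\uparrow$-invariant. So is the second, modulo the following remark. We may choose $\gamma$ so that it kills the component of $1\otimes 1$ complementary to $\mathbf 1$, because $1\otimes 1$ generates $B_p\otimes_{\kk S_p}\kk$. This does not change $\gamma\mathbf1$ or $\theta_M$. With this choice, which we now fix, $\gamma$ takes every $S_p$-invariant vector to a $T_p$-invariant one, takes norms to norms, and kills the invariants in the other generalized eigenspaces of $\bx$.

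\begin{lemma}
\label{crossing}
The vector $\delta$ is a norm for $T_p^\uparrow$.
\end{lemma}

\begin{proof}
Let $B_{p,1}\subset B_{p+1}$ be the parabolic subalgebra obtained by omitting $s_p$. As a right $B_p$-module it is a finite sum of modules of power series in one variable over $B_p$. Also
\[
B_{p+1}=wB_{p,1}\oplus J,\qquad J=\bigoplus_{k=2}^{p+1}s_k\cdots s_pB_{p,1}.
\]
So $B_{p+1}$ is flat over $B_p$. By Lemmas~\ref{kernel} and~\ref{transfer}, $B_{p+1}\otimes_{B_p}K$ has finite projective dimension. Hence $\eps B_{p+1}\otimes_{B_p}K$ is projective over $T_p^\uparrow$. It is therefore enough to show that the image of $\delta$ in $\eps B_{p+1}\otimes_{B_p}L$ is a norm.

The subspace $J$ is stable under left multiplication by $B_p^\uparrow$ and by polynomials, and it contains every proper subword of $w$. Modulo $J$ we therefore have
\[
b^\uparrow w\equiv wb,\qquad \eps_1w\equiv w\eps_{p+1},\qquad
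t_1\cdots t_p\,\eps\equiv w\,\eps\prod_{j=1}^pg(y_j,y_{p+1})^{-1}.
\]
Since $\gamma\xi=\xi'$, the image of $\delta$ is congruent modulo $J\otimes_{B_p}L$ to
\[
w\,\eps\Bigl(\prod_{j=1}^pg(y_j,y_{p+1})^{-1}-1\Bigr)\otimes\xi' .
\]
On $\xi'$ we have $y_j=y_1+j-1$. So this vector is zero, by the third identity in \eqref{g}.

Thus the image of $\delta$ lies in $\eps J\otimes_{B_p}L$. Comparing leading terms shows that $\eps J=\bigoplus_{k=2}^{p+1}t_k\cdots t_p\,\eps B_{p,1}$. So the $T_p^\uparrow$-module $\eps J\otimes_{B_p}L$ is induced from $\langle t_2,\dots,t_{p-1}\rangle$, a group of order prime to $p$. It is projective, and its invariant vectors are norms.
\end{proof}

Now take a class in $F(\kk^l\otimes M)\subset\Tate^0(S_p,V\otimes P^pM)$. Represent it by an invariant vector $\omega$ in the generalized $\nu$-eigenspace of $\bx$. By Lemma~\ref{crossing},
\[
[t_1\cdots t_p\,\eps\gamma\omega]=[\gamma^\uparrow\eps_1w\omega].
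\]
The left hand side is $t_1\cdots t_p\circ F(\theta_M)$ applied to the class. The permutation $w$ sends $v\otimes v_j^{\otimes p}\otimes\omega'$ to $v_j^{\otimes p}\otimes v\otimes\omega'$. So $w\omega$ represents the same class viewed in $\kk^l\otimes FM$, and this class is fixed by $\eps_1$. The right hand side is therefore its image under $\theta_{FM}$. This proves Theorem~\ref{frobenius}(2).

\section{A representation of $\gl(l|m)$}
\label{rep}
\subsection{The algebras $A$ and $A^\circ$}
We have $F=\mathsf F\otimes_R-$ for the $R$-bimodule $\mathsf F=FR$. Let $A$ be the quotient of the tensor algebra of $(V')^*\otimes\mathsf F$ over $R$ by the ideal generated by the image of $\sigma\otimes t-1$. Its component of degree $d$ is the space of coinvariants
\begin{equation}
\label{Ad}
A_d=\bigl(((V')^*)^{\otimes d}\otimes F^dR\bigr)_{T_d}.
\end{equation}

For an even $R$-linear map $\kappa\colon FN\to V'\otimes N$, define $\kappa_d\colon F^dN\to(V')^{\otimes d}\otimes N$ by $\kappa_1=\kappa$ and $\kappa_d=(1\otimes\kappa_{d-1})\circ F^{d-1}(\kappa)$. An $A$-module is the same as an $R$-module $N$ with such a map satisfying
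\begin{equation}
\label{frame}
\kappa_2\,t=\sigma\,\kappa_2 .
\end{equation}
In that case $\kappa_dt_j=\sigma_{d-j}\kappa_d$, where the factors $V'$ are also numbered from right to left.

For $j\leq l$, let $\zeta_j\in F^pR$ be an even invariant vector representing $\theta_R(u_j\otimes1)$. For $i,j\leq l$, let $z_{ij}\in A_p$ be the class of $(u_i^*)^{\otimes p}\otimes\zeta_j$. Changing $\zeta_j$ by a norm does not change $z_{ij}$, because $p!=0$ in $\kk$.

The element $z_{ij}$ commutes with $R$, since $\theta_R$ is a bimodule map. By Theorem~\ref{frobenius}(2), for $f\in\mathsf F$ the vector $t_1\cdots t_p(f\otimes\zeta_j)$ differs from $\zeta_j\otimes f$ by a norm for $T_p^\uparrow$. So $z_{ij}$ commutes with $A_1$ as well, and it is central in $A$.

By \eqref{symmetry}, the pair $(\Pi V',F^-)$ defines the same algebra $A$ as $(V',F)$. Applying the construction to this pair gives even central elements $z_{ij}$ for $i,j>l$. Altogether there are $l^2+m^2$ elements $z_{ij}$.

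\begin{defined}
Let $A^\circ$ be the quotient of $A$ by the relations $z_{ij}=\delta_{ij}$.
\end{defined}

\begin{prop}
\label{size}
The superalgebra $A^\circ$ is nonzero, and $\dim A^\circ\leq p^{l^2+m^2}2^{2lm}\dim R$.
\end{prop}

\begin{proof}
Let $\mathcal{S}$ be the supersymmetric algebra of $(V')^*\otimes V'$. It has $l^2+m^2$ even and $2lm$ odd generators. By \eqref{Ad} and Proposition~\ref{tensorpower}, $\dim A_d=\dim\mathcal{S}_d\cdot\dim R$.

Fix $i\leq l$ and $d\geq p$. Since $\theta_M$ is onto for $M=F^{d-p}R$, the subspace $\sum_jz_{ij}A_{d-p}$ is the image in $A_d$ of
\[
(u_i^*)^{\otimes p}\otimes((V')^*)^{\otimes(d-p)}\otimes(F^dR)^{T_p},
\]
where $T_p$ acts on the $p$ leftmost factors. For $i>l$ the same holds with anti-invariants in place of invariants. So the degree $d$ part of $A/(z_{ij})$ depends only on the $T_d$-module $F^dR$. If that module is replaced by $(V')^{\otimes d}$, the same recipe gives the quotient of $\mathcal{S}$ by the $p$-th powers of its even generators. Hence
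\[
\dim A/(z_{ij})=p^{l^2+m^2}2^{2lm}\dim R .
\]

By the graded Nakayama lemma, $A$ is generated by this many elements as a module over a polynomial ring in $l^2+m^2$ variables $z_{ij}$. This gives the bound on $\dim A^\circ$. The growth of $\dim A_d$ shows that this module has Krull dimension $l^2+m^2$. So its support is the whole affine space, and its fiber $A^\circ$ is nonzero.
\end{proof}

\subsection{The isomorphism $\kappa$}
Fix a simple $A^\circ$-module $N$, and put $D=\End_A(N)$. By Schur's lemma $D$ is $\kk$ or $Cl_1$. The relations $z_{ij}=\delta_{ij}$ for $i,j\leq l$ say that
\begin{equation}
\label{normalized}
\kappa_p\,\theta_N(u_j\otimes\omega)=[u_j^{\otimes p}\otimes\omega]\qquad(j\leq l,\ \omega\in N).
\end{equation}

\begin{prop}
\label{invertible}
The map $\kappa\colon FN\to V'\otimes N$ is an isomorphism.
\end{prop}

\begin{proof}
Both sides have dimension $n\dim N$, so it suffices to prove that $\kappa$ is onto. Let $N'$ be its image. The image of $\kappa_2$ is $(1\otimes\kappa)(FN')$. It lies in $V'\otimes N'$, and it is stable under $\sigma$ by \eqref{frame}. So $\sigma(1\otimes\kappa)(FN')\subset V'\otimes N'$. This says that $N'$ is an $A$-submodule of $V'\otimes N$, where $A$ acts on $N$ only.

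If $N'$ is proper, it is killed by a nonzero homogeneous map $\phi=\sum_iu_i^*\otimes d_i$ with $d_i\in D$. Multiplying by an element of $D$, we may assume that $d_i=1$ for some $i$. Passing to $(\Pi V',F^-)$ if necessary, we may assume that $i\leq l$. Then
\[
\phi=\eta\otimes1+\eta'\otimes d,
\]
where $\eta$ is an even functional with $\eta(u_i)=1$, and $\eta'$ and $d$ are odd. The second term is absent if $D=\kk$.

Apply $\phi$ to $(V')^{\otimes p}\otimes N$ a total of $p$ times, starting from the right. The resulting map kills the image of $\kappa_p$. Now expand it on a symmetric tensor. The $p$ terms containing $\eta'$ once are equal, so their sum is zero. The terms containing $\eta'$ more than once vanish, since $\eta'$ is odd. So on symmetric tensors the map is $\eta^{\otimes p}\otimes1$. This kills norms and sends $u_i^{\otimes p}\otimes\omega$ to $\omega$, which contradicts \eqref{normalized}.
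\end{proof}

\subsection{The action of $\gl(l|m)$}
Let $\mf k=\gl(V')$. Under assumption \eqref{assume}, $\g_{\chis}$ is identified with $\mf k$ by sending each of its basis vectors $e_{ij}$ or $f_{ij}$ to the matrix unit $E_{ij}$. Thus $\chi(E_{ji})=X_{ij}$. The flip of $V'\otimes V'$ is $\sigma=\sum_{i,j}(-1)^{|u_j|}E_{ij}\otimes E_{ji}$. Define an even linear map $\rho\colon\mf k\to\End_R(N)$ by
\[
\Omega:=-\kappa\,y\,\kappa^{-1}=\sum_{i,j}(-1)^{|u_j|}E_{ij}\otimes\rho(E_{ji}).
\]

\begin{prop}
\label{action}
The map $\rho$ makes $N$ a module over $U_{-\chi}(\mf k)$. Let $\mf k$ act on $FN$ through $N$, and on $V'\otimes N$ diagonally. Then $\kappa$ is $\mf k$-linear.
\end{prop}

\begin{proof}
On $V'\otimes V'\otimes N$, let $\Omega_j$ be $\Omega$ acting on the $j$-th factor and on $N$. Conjugation by $\kappa_2$ takes $y_2$ to $-\Omega_1$ and $t$ to $\sigma$. So it takes $y_1=ty_2t-t$ to $-(\Omega_2+\sigma)$. By definition it also takes $y_1$ to $-(1\otimes\kappa)F(\Omega)(1\otimes\kappa)^{-1}$. Comparing coefficients in the left factor gives
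\[
\kappa\,F(\rho(u))\,\kappa^{-1}=u\otimes1+1\otimes\rho(u)\qquad(u\in\mf k),
\]
which is the last claim.

Since $y_1$ and $y_2$ commute, $\Omega=(1\otimes\rho)(\sigma)$ commutes with every $u\otimes1+1\otimes\rho(u)$. On the other hand $\sigma$ is $\mf k$-invariant. Subtracting the two identities gives $[\rho(u),\rho(E_{ji})]=\rho([u,E_{ji}])$. So $\rho$ is a representation.

It remains to find its $p$-character. On $(V')^{\otimes p}\otimes N$ put $y_1'=\Omega_1$ and $y'_{j+1}=\sigma_jy'_j\sigma_j+\sigma_j$. These are the analogues for $\mf k$ of the operators $x_j$. The proof of Lemma~\ref{pcenter} applies to them unchanged. For $j\leq l$, it shows that $y_1'\cdots y_p'$ sends the class of $u_j^{\otimes p}\otimes\omega$ to the class of
\[
\sum_{i\leq l}u_i^{\otimes p}\otimes\bigl(\rho(E_{ji})^p-\delta_{ij}\rho(E_{ii})\bigr)\omega .
\]
Conjugation by $\kappa_p$ takes $y_{p+1-j}$ to $-y_j'$, and so takes $\by$ to $-y_1'\cdots y_p'$. Theorem~\ref{frobenius}(1) and \eqref{normalized} now give
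\begin{equation}
\label{pchar}
\rho(E_{ji})^p-\delta_{ij}\rho(E_{ii})=-X_{ij}^p
\end{equation}
for $i,j\leq l$.

Finally apply this to $(\Pi V',F^-)$. By \eqref{symmetry}, $\Omega$ is replaced by $1-\Omega$. For $i,j>l$ the sign $(-1)^{|u_j|}$ changes as well, so $\rho(E_{ji})$ is replaced by $\rho(E_{ji})+\delta_{ij}$. This does not alter the left hand side of \eqref{pchar}. Hence \eqref{pchar} also holds for $i,j>l$.
\end{proof}

\section{Main result}
\label{mainresult}
The module $N$ carries supercommuting actions of $R$ and of $U=U_{-\chi}(\mf k)$. We now show that the bound in Proposition~\ref{size} forces $R\otimes D$ to be the full centralizer of $U$.

\begin{theorem}
\label{pair}
If $X$ satisfies \eqref{assume}, then
\[
U_\chi(\q(l+m))\cong\Mat_{p^{lm}}(\kk)\otimes Cl_{l^2+m^2}\otimes U_\chi(\gl(l|m)).
\]
\end{theorem}

\begin{proof}
Propositions~\ref{invertible} and~\ref{action} give isomorphisms
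\[
V\otimes N\cong FN\oplus\Pi FN\cong V'\otimes\widetilde N .
\]
They are $\g$-linear if $\g$ acts trivially on $V'$, and $\mf k$-linear if $\mf k$ acts trivially on $V$. So Lemma~\ref{free} applies to $N$ both over $R$ and over $U$. In particular $R$ acts faithfully.

Let $\bar A$ be the image of $A^\circ$ in $\End_\kk(N)$. Since $N$ is simple, $\bar A\otimes D\cong\End_\kk(N)$. The algebra $D$ supercommutes with $\kappa$ and $y$, and hence with $U$. So $R\otimes D$ embeds in $\End_U(N)$. We have $\dim U=p^{l^2+m^2}2^{2lm}$. Lemma~\ref{free} and Proposition~\ref{size} therefore give
\[
\dim R\cdot\dim D\leq\dim\End_U(N)=\frac{(\dim N)^2}{\dim U}=\frac{\dim\bar A\cdot\dim D}{\dim U}\leq\dim R\cdot\dim D .
\]
Thus $R\otimes D\cong\End_U(N)$.

Since $\dim R=(2p)^{n^2}$, the rational number $k=\dim N/\dim U$ satisfies
\[
k^2=p^{2lm}2^{l^2+m^2}\dim D .
\]
So $D=Cl_1$ exactly when $n$ is odd, and $k$ is an even integer. The odd element $f_{11}\in R$ is invertible, because $f_{11}^2=e_{11}$ and $e_{11}^p-e_{11}$ is a nonzero scalar. Hence $N\cong\Pi N$ over $U$. Lemma~\ref{free} and the Krull--Schmidt theorem now show that $N$ is free over $U$, of rank $\frac k2|\frac k2$. The map $u\mapsto-u$ identifies the opposite superalgebra of $U$ with $U_\chi(\mf k)$. Writing $R'$ for the right hand side of the theorem, we obtain
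\[
R\otimes D\cong\End_\kk(\kk^{\frac k2|\frac k2})\otimes U_\chi(\mf k)\cong R'\otimes D .
\]

If $D=\kk$ we are done. Otherwise tensor once more with $Cl_1$, and identify $R\otimes Cl_2$ and $R'\otimes Cl_2$ with a single superalgebra $\mathcal{A}$. It has even idempotents $f,f'$ with $f\mathcal{A}f\cong R$ and $f'\mathcal{A}f'\cong R'$, and
\[
\mathcal{A}f\oplus\Pi\mathcal{A}f\cong\mathcal{A}\cong\mathcal{A}f'\oplus\Pi\mathcal{A}f' .
\]
Both $R$ and $R'$ contain odd units, so $\mathcal{A}f$ and $\mathcal{A}f'$ are isomorphic to their parity shifts. By the Krull--Schmidt theorem $\mathcal{A}f\cong\mathcal{A}f'$, and so $R\cong R'$.
\end{proof}

We now drop assumption \eqref{assume}.

\begin{theorem}
\label{main}
Let $\chi$ be any $p$-character of $\g=\q(n)$, and let $b_0|b_1$ be the codimension of $\g_{\chis}$. Then
\[
U_\chi(\g)\cong\Mat_{p^{b_0/2}}(\kk)\otimes Cl_{b_1}\otimes U_\chi(\g_{\chis}).
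\]
\end{theorem}

\begin{proof}
Repeated use of Proposition~\ref{levi} replaces $\g$ by $\q(n_0)\oplus\bigoplus_i\q(l_i+m_i)$. Theorem~\ref{pair} then replaces each $\q(l_i+m_i)$ by $\gl(l_i|m_i)$. A step which lowers the dimension by $b_0'|b_1'$ contributes the factor $\Mat_{p^{b_0'/2}}(\kk)\otimes Cl_{b_1'}$.
\end{proof}

If $b_1$ is even, the first two factors form a matrix superalgebra. We then get an equivalence from $U_\chi(\g_{\chis})$-modules to $U_\chi(\g)$-modules which multiplies dimensions by $p^{b_0/2}2^{b_1/2}$. If $b_1$ is odd, we get an equivalence from $Cl_1\otimes U_\chi(\g_{\chis})$-modules instead. Simple modules of types $\mathtt M$ and $\mathtt Q$ are then exchanged. The dimension of a simple $U_\chi(\g_{\chis})$-module is multiplied by $p^{b_0/2}2^{(b_1+1)/2}$ in type $\mathtt M$, and by $p^{b_0/2}2^{(b_1-1)/2}$ in type $\mathtt Q$. This is the Morita super-equivalence conjectured in \cite{WZ2}.

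\begin{corollary}
\label{kw}
Let $\chi$ be any $p$-character of $\g=\q(n)$, and let $d_0|d_1$ be the codimension of $\g_\chi$. The dimension of every $U_\chi(\g)$-module is divisible by $p^{d_0/2}2^{\lceil d_1/2\rceil}$.
\end{corollary}

\begin{proof}
We use the following result of Wang and Zhao, proved in \cite{WZ1} for $\mf a=\gl(l|m)$ and in \cite{WZ2} for $\mf a=\q(n_0)$. Let $\psi$ be a nilpotent $p$-character of $\mf a$ whose centralizer has codimension $d_0'|d_1'$. Then $\mf a$ has a restricted subalgebra $\mf m$ of dimension $\frac{d_0'}2|\frac{d_1'}2$ such that $U_\psi(\mf m)$ is local with residue field $\kk$ and every $U_\psi(\mf a)$-module is free over $U_\psi(\mf m)$.

On $\q(n_0)$ the $p$-character $\chi$ is nilpotent. On $\gl(l_i|m_i)$ it is nilpotent up to a multiple of the supertrace, which is removed by tensoring with a one-dimensional module. So the result applies to each summand of $\g_{\chis}$. Let $\mathcal{E}\subset U_\chi(\g_{\chis})$ be the tensor product of the resulting local algebras. Since $\g_\chi$ is the centralizer of $\chi$ in $\g_{\chis}$, we have
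\[
\dim\mathcal{E}=p^{(d_0-b_0)/2}2^{(d_1-b_1)/2}.
\]
A simple $U_\chi(\g_{\chis})$-module is a summand of an outer tensor product of simple modules, so it is free over $\mathcal{E}$. Hence all modules are free over $\mathcal{E}$.

By Theorem~\ref{main}, a $U_\chi(\g)$-module $M$ is then free over $\mathcal{E}$, and $M/\mathrm{rad}(\mathcal{E})M$ is a module over $\Mat_{p^{b_0/2}}(\kk)\otimes Cl_{b_1}$. So the rank of $M$ over $\mathcal{E}$ is divisible by $p^{b_0/2}2^{\lceil b_1/2\rceil}$.
\end{proof}

\begin{thebibliography}{WZ2}

\bibitem[BeS]{BeS} D. Benson and P. Symonds, \emph{The non-projective part of the tensor powers of a module}, J. London Math. Soc. 101 (2020).

\bibitem[BCK]{BCK} J. Brundan, J. Comes and J. Kujawa, \emph{A basis theorem for the degenerate affine oriented Brauer--Clifford supercategory}, Canad. J. Math. 71 (2019).

\bibitem[BD]{BD} J. Brundan and N. Davidson, \emph{Type A blocks of super category $\mathcal O$}, J. Algebra 473 (2017).

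\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009).

\bibitem[BS]{BS} J. Brundan and A. Savage, \emph{Isomeric Heisenberg and Kac--Moody categorification I}, arXiv:2511.18587.

\bibitem[Co]{Co} K. Coulembier, \emph{Tannakian categories in positive characteristic}, Duke Math. J. 169 (2020).

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[FP]{FP} E. Friedlander and B. Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. 110 (1988).

\bibitem[FM]{FM} A. Frisk and V. Mazorchuk, \emph{Regular strongly typical blocks of $\mathcal O^{\mathfrak q}$}, Comm. Math. Phys. 291 (2009).

\bibitem[HKS]{HKS} D. Hill, J. Kujawa and J. Sussan, \emph{Degenerate affine Hecke--Clifford algebras and type $Q$ Lie superalgebras}, Math. Z. 268 (2011).

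\bibitem[HS]{HS} D. Hill and J. Sussan, \emph{A categorification of twisted Heisenberg algebras}, arXiv preprint, January 2015.

\bibitem[KW]{KW} V. Kac and B. Weisfeiler, \emph{Irreducible representations of Lie $p$-algebras}, Funct. Anal. Appl. 5 (1971).

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, \emph{Quiver Hecke superalgebras}, J. Reine Angew. Math. 711 (2016).

\bibitem[Kl]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[N]{N} M. Nazarov, \emph{Young's symmetrizers for projective representations of the symmetric group}, Adv. Math. 127 (1997).

\bibitem[O]{O} V. Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. 26 (2020).

\bibitem[Pr]{Pr} A. Premet, \emph{Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. 121 (1995).

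\bibitem[WZ1]{WZ1} W. Wang and L. Zhao, \emph{Representations of Lie superalgebras in prime characteristic I}, Proc. London Math. Soc. 99 (2009).

\bibitem[WZ2]{WZ2} W. Wang and L. Zhao, \emph{Representations of Lie superalgebras in prime characteristic II: the queer series}, J. Pure Appl. Algebra 215 (2011).

\end{thebibliography}

\end{document}
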